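\documentclass{iopart}
\eqnobysec

\renewcommand{\d}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{{\rm eq}}
\newcommand{\Li}{{\rm Li}}

\begin{document}

\title{The limit fluctuation-dissipation ratio of critical ferromagnets
to three loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the limit fluctuation-dissipation ratio $X_\infty$ of a ferromagnet
quenched to its critical point as the product of two factors.
The first is a rational function of the critical exponents.
The second measures the memory of the total magnetisation.
For the O($n$) model with non-conserved dynamics we compute the second factor
to order $\eps^3$ in dimension $D=4-\eps$.
This determines $X_\infty$ to three loops, one order beyond earlier work.
For the Ising model we estimate $X_\infty=0.434(2)$ in three dimensions
and $X_\infty=0.324(7)$ in two dimensions.
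\end{abstract}

\section*{Prologue}

A ferromagnet quenched from a disordered state to its critical point ages.
At well-separated times, its departure from the fluctuation-dissipation theorem
is measured by one number, $X_\infty$.
Godr\`eche and Luck \cite{gl1D,gl2D,review} identified this number
as a universal amplitude ratio.
They computed it for the spherical model and for the Ising chain
(see also \cite{zann}), and measured it for the two-dimensional Ising model.

For a generic ferromagnet, the most advanced systematic result is the expansion
to order $\eps^2$ of Calabrese and Gambassi \cite{cg1,cg2}.
It has been followed by a two-loop calculation at fixed dimension \cite{lavr}
and by an approximate functional renormalisation-group treatment \cite{vodret}.
To our knowledge the third order has not been obtained.
The exponents are known much better:
the initial-slip exponent to three loops \cite{prud},
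the dynamic exponent to five loops \cite{av,adz},
and both of them from accurate simulations.

The purpose of this paper is to separate, in $X_\infty$,
what is fixed by the exponents from what is not,
and to compute the remainder to three loops.
With $\eta$ the static exponent, $z_c$ the dynamic exponent
and $\lambda_c$ the autocorrelation exponent, we find
\[
X_\infty=\frac{\lambda_c-D+1-\eta/2}{\lambda_c-D+2-\eta}
\left(1-\frac{z_c-2+\eta}{z_c}\,K\right).
\]
An expression of the universal number $K$, valid to all orders,
is derived in section~2.
Sections 3 and 4 lead to its expansion
\[
K=K_0\left[1+\left(k_0+k_1\frac{n+2}{4(n+8)}\right)\eps+O(\eps^2)\right].
\]
Since $z_c-2+\eta$ is of order $\eps^2$,
the constant $K_0=0.23238$ is equivalent to the result of \cite{cg2}.
The three-loop constants $k_0$ and $k_1$ are new.
We obtain them as explicit convergent integrals of elementary functions,
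whose values by quadrature are $k_0=-0.12(1)$ and $k_1=3.63(1)$.
The framework is renormalised field theory,
and the scaling forms of Janssen, Schaub and Schmittmann \cite{janssen}
are taken as known.

Three ideas are borrowed from studies of global persistence.
The total magnetisation is stationary in logarithmic time \cite{mbcs}.
It can be described by two memory kernels \cite{paul}.
Finally, it is advantageous to reserve the $\eps$-expansion
for the non-Markovian part of a quantity,
as was done for the persistence exponent in \cite{ocb}.

\section{The model and its memory kernels}

Consider an $n$-component field obeying the Langevin equation of model A,
\[
\frac{\partial\varphi_a}{\partial t}=\nabla^2\varphi_a-r_0\varphi_a
-\frac{g}{6}\varphi^2\varphi_a+H_a+\zeta_a,
\]
where $\langle\zeta_a(x,t)\zeta_{a'}(x',t')\rangle
=2\delta_{aa'}\delta(x-x')\delta(t-t')$.
The temperature is absorbed in the units, and $r_0$ has its critical value.
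We start from $\varphi=0$, which is the fixed point describing
unmagnetised initial states with short-range correlations \cite{janssen}.

Let $C(t,s)$ and $R(t,s)$ be the correlation and the response
of one component at zero momentum.
For $1\ll s\sim t$ they scale as \cite{janssen}
\begin{equation}
C(t,s)\approx s^{b}f_C(t/s),\qquad R(t,s)\approx s^{b-1}f_R(t/s),\qquad
b=\frac{2-\eta}{z_c}.
\label{scal}
\end{equation}
At large $x$, both $f_C(x)$ and $f_R(x)$ are proportional to $x^{\Theta_c}$,
where $\Theta_c=(D-\lambda_c)/z_c$ is the initial-slip exponent.
The quantity of interest is
\[
X_\infty=\lim_{s\to\infty}\lim_{t\to\infty}
\frac{R(t,s)}{\partial_s C(t,s)}.
\]
It coincides with the ratio defined in \cite{review}
from local quantities \cite{cg1}.

The functions $R$ and $C$ obey the Dyson equations
\begin{eqnarray}
\left(\partial_t-\mu(t)\right)R(t,s)-\int_s^t\d u\,\Sigma(t,u)R(u,s)
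=\delta(t-s),
\label{dysR}\\
C(t,s)=\int_0^t\d u\int_0^s\d u'\,R(t,u)R(s,u')
\left(2\delta(u-u')+\Pi(u,u')\right).
\label{dysC}
\end{eqnarray}
Here $\mu$ collects $-r_0$ and the one-particle-irreducible diagrams
which are local in time.
The other irreducible diagrams build the retarded kernel $\Sigma$
and the symmetric noise kernel $\Pi$.
At equilibrium the kernels obey the fluctuation-dissipation theorem,
that is, the combination
\[
V(t,s)=\partial_s\Pi(t,s)-\Sigma(t,s)\qquad(t>s)
\]
vanishes.

Below four dimensions, and for finite $n$, we have $b<1$,
with $1-b=O(\eps^2)$.
In order to be compatible with (\ref{scal}), the kernels scale as
\[
\Pi(t,s)\approx t^{-b}\,\Pi(v),\qquad
\Sigma(t,s)\approx t^{-1-b}\,\Sigma(v),\qquad v=s/t<1,
\]
and $V$ scales as $\Sigma$.
As $v\to1$ they match their equilibrium forms,
$\Pi(v)\approx\Pi_0(1-v)^{-b}$ and $\Sigma(v)\approx\Pi'(v)$.
The terms $\partial_t$ in (\ref{dysR}) and $2\delta$ in (\ref{dysC})
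are smaller than the memory terms by a factor $t^{b-1}$,
and drop out of the scaling regime.

\section{Aging at $T_c$: an exact expression of $X_\infty$}

Let the operator in (\ref{dysR}) act on the function $t^{b/2+p}$.
In the scaling regime the outcome is $\Gamma(p)\,t^{-b/2+p}$, with
\begin{equation}
\Gamma(p)=\Gamma_0+\int_0^1\d v\,\Sigma(v)\left(1-v^{b/2+p}\right).
\label{Gamma}
\end{equation}
The integral converges at $v=1$ because $b<1$.
The constant $\Gamma_0$ is the amplitude of $-\mu(t)-\int_0^t\d u\,\Sigma(t,u)$.
Its value will not be needed.

We now pass to logarithmic time, $\xi=\ln(t/s)$, and set
\[
R(t,s)=s^{-1}(ts)^{b/2}\,G(\xi),\qquad C(t,s)=(ts)^{b/2}\,F(\xi).
\]
The Dyson equations become convolutions.
The two-sided Laplace transforms of $G$ and $F$ therefore read
\[
\hat G(p)=\frac{1}{\Gamma(p)},\qquad
\hat F(p)=\frac{\hat\Pi(p)}{\Gamma(p)\Gamma(-p)},
\]
where
\begin{equation}
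\hat\Pi(p)=\int_0^1\d v\,v^{b/2-1}\,\Pi(v)\left(v^p+v^{-p}\right).
\label{Pihat}
\end{equation}

According to section 1, both $G$ and $F$ decay as $\ee^{-\omega\xi}$, with
\[
\omega=b/2-\Theta_c.
\]
Near four dimensions $\omega$ is close to $1/2$.
The kernels vanish as $\Pi\sim v^3$ and $\Sigma\sim v^2$ when $v\to0$,
up to corrections of order $\eps$ to these powers,
so that (\ref{Gamma}) and (\ref{Pihat}) are analytic well beyond $p=\pm\omega$.
The decay thus comes from a simple zero, $\Gamma(-\omega)=0$.
We assume, as usual, that this structure persists at finite $\eps$.
Comparing residues, we get $F/G\to\hat\Pi(\omega)/\Gamma(\omega)$
as $\xi\to\infty$.
In the same limit $\partial_sC\approx s^{-1}(ts)^{b/2}(b/2+\omega)F$.
Hence
\begin{equation}
X_\infty=X_0\,\frac{\Gamma(\omega)-\Gamma(-\omega)}{\omega\,\hat\Pi(\omega)},
\qquad
X_0=\frac{\omega}{\omega+b/2}
=\frac{\lambda_c-D+1-\eta/2}{\lambda_c-D+2-\eta}.
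\label{exact}
\end{equation}
We have subtracted $\Gamma(-\omega)$, which is zero,
in order to eliminate $\Gamma_0$.
All the local diagrams disappear with it,
and this is what makes the third order accessible.

In the absence of memory, $\Gamma(p)$ is linear,
$\hat\Pi$ is equal to twice its slope, and $X_\infty=X_0$.
Indeed $X_0$ reproduces the exact values listed in \cite{review}.
It is equal to $1-2/D$ for the spherical model with $2<D<4$
($\eta=0$, $\lambda_c=3D/2-2$),
and to $1/2$ both for $D>4$ and for the Ising chain ($\eta=\lambda_c=1$).

In the general case we insert $\Sigma=\Pi'-V$ in (\ref{Gamma})
and integrate by parts, the boundary terms being zero.
This yields
\begin{equation}
X_\infty=X_0\left(1-(1-b)K\right),
\label{main}
\end{equation}
with
\begin{equation}
K=\frac{1}{(1-b)\,\omega\,\hat\Pi(\omega)}\int_0^1\d v\,
v^{b/2-1}\left(v^{-\omega}-v^{\omega}\right)
\left(\frac{b}{2}\Pi(v)+vV(v)\right).
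\label{Kexact}
\end{equation}

For small $\eps$ the integral (\ref{Pihat}) is dominated by $v\to1$,
so that $(1-b)\hat\Pi(\omega)=2\Pi_0(1+O(\eps^2))$.
To the same accuracy we may set $b=1$ in the rest of (\ref{Kexact}),
and replace $\Theta_c$ by its one-loop value \cite{janssen}
\[
\theta=\frac{n+2}{4(n+8)}\,\eps.
\]
Up to terms of order $\eps^2$, we are left with
\begin{equation}
K=\frac{1}{\Pi_0}\int_0^1\d v\,w(v)\left(\frac{\Pi(v)}{2}+vV(v)\right),
\qquad w(v)=\frac{v^{\theta-1}-v^{-\theta}}{1-2\theta}.
\label{Kred}
\end{equation}
The kernels start at two loops.
We need their first correction, and only up to a common constant factor.

\section{The kernels to three loops}

For $t>s$, the free propagators at momentum $k$ are \cite{janssen}
\[
R_k(t,s)=\ee^{-k^2(t-s)},\qquad C_k(t,s)=\int_{t-s}^{t+s}\d y\,\ee^{-k^2y}.
\]
Define the bubbles $A_k=\int_qC_qC_{k-q}$ and $B_k=2\int_qR_qC_{k-q}$,
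where $\int_q=\int\d^Dq/(2\pi)^D$.
We view them as operators acting on functions of time, on the half-line $t>0$.
Then $A$ is symmetric, $B$ is retarded, and its transpose $B^T$ is advanced.

Up to three loops there are three non-local irreducible diagrams:
the sunset, the sunset with a tadpole on one line,
and a chain of two bubbles closed by one line.
The sunset and the chain carry the same factors as in statics \cite{zj},
namely $(n+2)g^2/18$ and $-(n+2)(n+8)g^3/108$.
The response field of the middle vertex of the chain
is contracted with either of the two external vertices.
Thus
\begin{eqnarray*}
\fl\Pi=\frac{n+2}{18}g^2\int_kC_k
\left[A-\frac{n+8}{6}g\,(BA+AB^T)\right]_k,\\
\fl\Sigma=\frac{n+2}{18}g^2\int_k\left\{R_k
\left[A-\frac{n+8}{6}g\,(BA+AB^T)\right]_k
+C_k\left[B-\frac{n+8}{6}g\,BB\right]_k\right\},
\end{eqnarray*}
where each factor is taken at times $(t,s)$,
and the tadpole is still to be inserted in the sunset.
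We drop the common prefactor, as well as a factor $(4\pi)^{-D/2}$ per loop.
At the fixed point, the relative weight $(n+8)g/6$ of the chain
then becomes $\eps/2$, whatever $n$.

It is convenient to write
\begin{equation}
V=\frac12(\partial_t+\partial_s)\Pi+\Delta,\qquad
\Delta=\frac12(\partial_s-\partial_t)\Pi-\Sigma.
\label{Delta}
\end{equation}
An asymmetry $\Delta$ can be defined in this way for any pair
made of a correlation and a response.
It vanishes for the free pair $(C_k,R_k)$.
Two pairs put in parallel give the pair $(C_1C_2,\,R_1C_2+C_1R_2)$,
whose asymmetry is $\Delta_1C_2+C_1\Delta_2$.
The free bubble $(A,B)$ and the free sunset therefore have no asymmetry,
in any dimension.

Let us begin with the sunset.
The tadpole is $\mu(t)=\theta/t$, and its insertion changes the propagators into
\[
\fl R_k=\left(\frac ts\right)^\theta\ee^{-k^2(t-s)},\qquad
C_k=\int_{t-s}^{t+s}\d y\left(\frac{4ts}{(t+s-y)^2}\right)^\theta\ee^{-k^2y}.
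\]
Since $\partial_tC_k=(\theta/t-k^2)C_k$
and $\partial_sC_k=(\theta/s-k^2)C_k+2R_k$,
each line acquires the asymmetry $\frac12\theta(1/s-1/t)C_k$.
The momentum integrals give $(y_1y_2+y_2y_3+y_3y_1)^{-D/2}$.
Setting $t=1$, $s=v$ and $y_i=(1-v^2)/\alpha_i$,
the contribution to $\Pi$ reads
\[
\fl(1-v^2)^{\eps-1}\int_{[1-v,1+v]^3}S^{\eps/2-2}\prod_{i=1}^3
\d\alpha_i\,\alpha_i^{-\eps/2}
\left(\frac{4v\,\alpha_i^2}{(1+v)^2(\alpha_i-1+v)^2}\right)^\theta,
\]
with $S=\alpha_1+\alpha_2+\alpha_3$.
To first order this is $P(1+\eps h_D+\theta h_\theta)$.
The leading term is $P(v)=Q(v)/(1-v^2)$, where
\begin{equation}
\fl Q(v)=\int\frac{\d^3\alpha}{S^2}=3(1+v)L(v)-3(1-v)L(-v),\qquad
L(v)=\ln\frac{(3+v)^2}{3(1+v)(3-v)},
\label{Q}
\end{equation}
so that $Q(1)=6\ln\frac43$.
Denoting by brackets the average with weight $\d^3\alpha/(QS^2)$,
the corrections are
\begin{eqnarray}
h_D(v)&=&\ln(1-v^2)+\frac12\langle\ln S\rangle
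-\frac32\langle\ln\alpha_1\rangle,
\label{hD}\\
h_\theta(v)&=&3\ln\frac{4v}{(1+v)^2}
+6\left\langle\ln\frac{\alpha_1}{\alpha_1-1+v}\right\rangle.
\label{htheta}
\end{eqnarray}

We now turn to the chain.
Let $\partial$ be the time derivative, viewed as an operator.
For any kernel $Y$, the anticommutator $\{\partial,Y\}$
has kernel $(\partial_t-\partial_s)Y$,
and the commutator $\dot Y=[\partial,Y]$ has kernel $(\partial_t+\partial_s)Y$.
No boundary term arises in what follows,
because $A$ and $B$ vanish with their earlier time.
The absence of asymmetry of the bubble means that
$-\frac12\{\partial,A\}=B-B^T$.
As a consequence,
\[
-\frac12\{\partial,BA+AB^T\}=BB-B^TB^T+\frac12(A\dot B^T-\dot BA).
\]
The last term is the asymmetry of the chain.

In four dimensions, two lines with parameters $y_1$ and $y_2$ combine into
$(y_1+y_2)^{-2}\ee^{-k^2y}$, with $y=y_1y_2/(y_1+y_2)$.
Taking $y$ as the integration variable, we obtain
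\begin{equation}
B_k(t,u)=\frac{u}{t(t-u)}\,\overline{\ee^{-k^2y}},\qquad
\dot B_k(t,u)=\frac{1}{t^2}\,\ee^{-k^2(t^2-u^2)/(2t)},
\label{B}
\end{equation}
where the bar is the uniform average over $(t-u)/2<y<(t^2-u^2)/(2t)$.

The singularity of $B$ at $u=t$ is the only subdivergence of the diagram
when the external times differ.
In dimension $4-\eps$ it reads $2^{\eps/2}(t-u)^{\eps/2-1}/(1-\eps/2)$.
Therefore, up to terms of order $\eps$,
\begin{equation}
B=\left(\frac2\eps+1+\ln2\right)\delta(t-u)+\hbox{finite part}.
\label{pole}
\end{equation}
The finite part is defined by keeping $t-u>a$ in (\ref{B}),
adding $\ln a\,\delta(t-u)$, and letting $a\to0$.
The first term of (\ref{pole}) multiplies the $D$-dimensional sunset
by a constant.
Its pole is removed by the renormalisation of $g$,
and the rest cancels in (\ref{Kred}).

With $t=1$ and $s=v$, every term of the chain is now an integral of
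\[
W(y;u,u')=\int_kC_k(1,v)\,A_k(u,u')\,\ee^{-k^2y},
\]
which is symmetric in $u$ and $u'$.
For $u>u'$, the integration over the two parameters of $A$ gives
\[
\int_kA_k(u,u')\,\ee^{-k^2c}=-\frac{\ln(1-q(c)^2)}{c^2},\qquad
q(c)=\frac{2u'c}{u^2-u'^2+2uc}.
\]
Since $\d c/c^2$ is proportional to $\d q/q^2$,
the last integration is also elementary:
\begin{eqnarray}
W(y;u,u')=\frac{2u'}{u^2-u'^2}
\left[U(q(y+1+v))-U(q(y+1-v))\right],
\label{W}\\
U(q)=\frac{(1+q)\ln(1+q)+(1-q)\ln(1-q)}{q}.
\nonumber
\end{eqnarray}
In particular $W(0;1,v)=P(v)$.
The products $BA$, $AB^T$, $\dot BA$ and $A\dot B^T$,
closed by the line $C_k$, respectively give
\begin{eqnarray}
T_1(v)&=&\int_0^1\frac{\d u}{1-u}\left(u\,\overline{W(y;u,v)}-P(v)\right),
\nonumber\\
T_2(v)&=&P(v)\ln v
+\int_0^v\frac{\d u}{v-u}\left(\frac uv\,\overline{W(y;1,u)}-P(v)\right),
\nonumber\\
T_3(v)&=&\int_0^1\d u\,W\left(\frac{1-u^2}{2};u,v\right),
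\nonumber\\
T_4(v)&=&\frac{1}{v^2}\int_0^v\d u\,W\left(\frac{v^2-u^2}{2v};1,u\right).
\label{T}
\end{eqnarray}
The bar is that of (\ref{B}), with $t=1$ in $T_1$ and $t=v$ in $T_2$.

In summary, to three loops and up to a common factor,

\begin{description}
\item[$\bullet$] the noise kernel is
\begin{equation}
\Pi(v)=P\left(1+\eps h+\theta h_\theta\right),\qquad
h=h_D-\frac{T_1+T_2}{2P};
\label{Pi3}
\end{equation}
\item[$\bullet$] the asymmetry is
\begin{equation}
\Delta(v)=\frac{3\theta}{2}\,\frac{1-v}{v}\,P+\frac\eps4\,(T_3-T_4).
\label{Delta3}
\end{equation}
\end{description}

If $t$ is restored, the sunset carries a factor $t^{\eps-1}$,
while $T_1/P$ and $T_2/P$ each acquire a term $\ln t$.
The logarithms cancel in (\ref{Pi3}).
Hence $\Pi(t,s)$ is homogeneous of degree $-1$ at this order,
as required by section 1.

\section{Expansion of the fluctuation-dissipation ratio}

By homogeneity, (\ref{Delta}) becomes $V=\frac12((1-v)\Pi)'+\Delta$.
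After an integration by parts, (\ref{Kred}) reads
\[
K=\frac{1}{\Pi_0}\int_0^1\d v\left\{(1-v)\Pi
\left[\frac{w}{2(1-v)}-\frac{(vw)'}{2}\right]+vw\,\Delta\right\}.
\]
To first order in $\theta$, the square bracket is equal to
\[
\frac{1+v}{2v}\left[1+\theta\left(1+\frac{1+v^2}{1-v^2}\ln v\right)\right],
\]
and $vw$ may be replaced by $1-v$ in the last term.
Since $h_\theta(1)=0$, we have $\Pi_0=\frac12Q(1)(1+\eps h(1))$,
where $h(1)$ is the limit of $h(v)$ as $v\to1$.
Inserting (\ref{Pi3}) and (\ref{Delta3}), we finally obtain
\begin{equation}
K=K_0\left(1+k_0\,\eps+k_1\,\theta+O(\eps^2)\right),
\label{K}
\end{equation}
where
\begin{equation}
K_0=\int_0^1\frac{\d v}{v}\,\frac{Q(v)}{Q(1)},\qquad
k_i=\frac{1}{K_0}\int_0^1\frac{\d v}{v}\,\frac{Q(v)}{Q(1)}\,j_i(v),
\label{ki}
\end{equation}
and
\begin{eqnarray*}
j_0(v)&=&h(v)-h(1)+\frac{v}{2(1+v)}\,\frac{T_3-T_4}{P},\\
j_1(v)&=&h_\theta(v)+\frac{2(2-v)}{1+v}+\frac{1+v^2}{1-v^2}\ln v.
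\end{eqnarray*}
Equations (\ref{main}), (\ref{K}) and (\ref{ki}) are the three-loop result.
None of the three constants depends on $n$.
It remains to evaluate them.

From (\ref{Q}) we have $K_0\,Q(1)=3\int_{-1}^1\d v\,(1+1/v)L(v)$, hence
\begin{equation}
K_0=1-\frac{\pi^2-12\left(\Li_2(1/3)-\Li_2(-1/3)\right)}{8\ln(4/3)}
\approx0.23238.
\label{K0}
\end{equation}

The constant $h(1)$ is an equilibrium quantity.
Measuring times in units of $1-v$ and letting $v\to1$,
we find that $P$ becomes $3\ln\frac43$ and that (\ref{W}) becomes
\[
W_\eq(y;\tau)=\frac1\tau\left[2\ln2-U\left(\frac{1+y}{1+y+\tau}\right)\right],
\]
with $\tau=|u-u'|$.
The difference $(T_1+T_2)/P-2\ln(1-v)$ thus tends to the finite part of
\[
J=\frac{1}{3\ln(4/3)}\int_0^\infty\frac{\d\tau}{\tau}\,
\overline{W_\eq(y;|1-\tau|)+W_\eq(y;1+\tau)},
\]
where the average is over $\tau/2<y<\tau$.
Quadrature gives $J=2.445$.
As $h_D-\ln(1-v)$ tends to $2.5864$, we get $h(1)=1.364$.

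The integrals were evaluated by hand, with four-point Gauss-Legendre rules.
In (\ref{T}) the range of $u$ is split at $u=v$,
where $W(y;u,v)$ has a logarithmic singularity,
and a change of variable, quadratic at this point, is used on each side.
The range of $y$ is narrow, so that the midpoint value
and its curvature correction (below one percent) are sufficient.
In (\ref{ki}) the rule is applied in the variable $\sqrt{1-v}$.
The nodes, the weights and the values of all the functions
are given in the Table.
The weighted sums of $j_0$ and $j_1$ are $-0.116$ and $3.632$, and we retain
\begin{equation}
k_0=-0.12(1),\qquad k_1=3.63(1).
\label{values}
\end{equation}
These errors are estimates, not rigorous bounds.
They are much larger than those found in the two cases where the answer is known.
The outer rule reproduces (\ref{K0}) to three parts in $10^4$,
and the inner rule gives $J$ correctly to the digits shown (see below).

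\begin{table}[htbp]
\caption{Quadrature of the integrals (\ref{ki}).
The weights include the factor $Q(v)/(vK_0Q(1))$,
and would add up to unity for an exact rule.}
\begin{center}
\begin{tabular}{|c|r|r|r|r|}
\hline
$v$&$0.13404$&$0.55111$&$0.89109$&$0.995179$\\
weight&$0.0130$&$0.3292$&$0.5579$&$0.0996$\\
\hline
$h_D$&$0.54$&$0.344$&$-0.424$&$-2.897$\\
$T_1/P$&$2.78$&$1.310$&$-0.111$&$-3.045$\\
$T_2/P$&$-3.88$&$-2.715$&$-3.005$&$-5.380$\\
$(T_3-T_4)/P$&$10.5$&$1.463$&$0.243$&$0.009$\\
$h_\theta$&$11.5$&$5.623$&$2.227$&$0.311$\\
\hline
$j_0$&$0.35$&$-0.058$&$-0.173$&$-0.046$\\
$j_1$&$12.7$&$6.376$&$2.395$&$0.318$\\
\hline
\end{tabular}
\end{center}
\end{table}

Expanding (\ref{main}), we have
\begin{equation}
\fl\frac{1}{2X_\infty}=1+\Theta_c+2\Theta_c^2+4\Theta_c^3
+(1-b)\left(\Theta_c+(1+\Theta_c)K\right)+O(\eps^4).
\label{series}
\end{equation}
The expansion of $\eta$ \cite{zj} and the result
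$z_c=2+(6\ln\frac43-1)(1-0.1885\,\eps)\eta$ of Antonov and Vasil'ev \cite{av}
give
\begin{equation}
\fl1-b=\frac{3(n+2)\ln(4/3)}{2(n+8)^2}\,\eps^2
\left[1+\left(\frac{6(3n+14)}{(n+8)^2}-0.3293\right)\eps\right]+O(\eps^4).
\label{bexp}
\end{equation}
For $n=1$, the three-loop exponent of \cite{prud},
which we have not recomputed, is
$\Theta_c=\eps/12+0.04722\,\eps^2-0.05146\,\eps^3$.
For the Ising class we therefore obtain
\begin{equation}
\frac{1}{2X_\infty}=1+\frac{\eps}{12}+0.06482\,\eps^2-0.0276\,\eps^3+O(\eps^4).
\label{ising}
\end{equation}
The errors in (\ref{values}) change the last coefficient by less than $10^{-4}$.

Three comparisons with known results test separate parts of the calculation.

\begin{description}
\item[$\bullet$] The first tests the formula of section 2.
The coefficient of $\eps^2$ in (\ref{series}) is
\[
\frac{n+2}{(n+8)^2}\left(\frac{n+2}{8}+\frac{3(3n+14)}{4(n+8)}+c\right),
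\]
with $c=-\frac34+\frac32\ln\frac32+\frac32K_0\ln\frac43=-0.04153$.
This is the result of \cite{cg2}, where $c=-0.0415\ldots$

\item[$\bullet$] The second tests the weight of the chain, its finite part,
and the quadrature.
In renormalised perturbation theory $\hat\Pi=2+O(\eps^2)$,
so that $\Pi_0=1-b$ up to a relative error of order $\eps^2$.
Let us restore the prefactor of the kernels, the constant in (\ref{pole}),
and the minimally subtracted fixed point \cite{zj},
$(4\pi)^{-D/2}g=3\eps\,[1+3(3n+14)\eps/(n+8)^2]/(n+8)$.
We recover (\ref{bexp}), with $h(1)-1-\ln2=-0.329$ in the place of $-0.3293$.

\item[$\bullet$] The third tests the two asymmetries.
At $k=0$, the pair $(A-\gamma(BA+AB^T),\,B-\gamma BB)$,
with $\gamma=2\theta$ and with tadpoles inserted,
is proportional to the correlation and the response of $\varphi^2$.
For $v\to0$ we have $A\approx v^2$, $\dot BA\approx2v$
and $A\dot B^T\approx v/3$.
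The asymmetry is then $(\theta+5\gamma/6)v$,
and the limit ratio of this observable is
$\frac12[1-\frac23\eps(n+2)/(n+8)]$, in agreement with \cite{cg3}.
\end{description}

\section{Discussion}

The terms of (\ref{ising}) decrease slowly.
This is inherited from the series for the exponents.
The series for $K$ is better behaved, since for $n=1$ it reads
$K=0.232\,(1+0.19\,\eps)$.
It is thus preferable to insert measured exponents in (\ref{main}),
and to use the expansion for $K$ alone.
This does not involve the result of \cite{prud}.
We take the whole three-loop term as an indication of the error on $K$.

For the three-dimensional Ising model,
$\eta=0.0363$ \cite{sd}, $z_c=2.0245(15)$ \cite{hasen}
and $\Theta_c=0.108(2)$ \cite{jaster}
give $X_0=0.437(1)$ and $1-b=0.030$.
With $K=0.28(4)$ we obtain
\[
X_\infty=0.434(2)\qquad(D=3).
\]
The two-loop estimate was $0.429(6)$ \cite{cg2}.
Memory accounts for less than one percent of $X_\infty$,
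and the error now comes mostly from $\Theta_c$.
The preliminary numerical value $0.40$ of \cite{gl2D} lies below this prediction,
and an accurate measurement would be a useful test.

In two dimensions, $\eta=1/4$, $z_c=2.1667(5)$ \cite{nb}
and $\Theta_c=0.191(3)$ \cite{grass}
give $X_0=0.345(3)$ and $1-b=0.192$.
With $K=0.32(9)$ we obtain
\[
X_\infty=0.324(7)\qquad(D=2),
\]
instead of $0.30(5)$ at two loops \cite{cg2}.
The simulations which followed the early value $0.26$ of \cite{gl2D}
give $0.340(5)$ \cite{mayer}, $0.33(1)$ \cite{sastre},
and $0.323(1)$ to $0.328(1)$ according to the lattice \cite{chat}.
The extrapolation to $\eps=2$ should nevertheless be taken with caution.
Since $K$ vanishes for the Ising chain, it cannot keep increasing with $\eps$.

Finally, it was asked in \cite{review} whether $X_\infty$
is related to equilibrium quantities.
Equation (\ref{main}) provides a partial answer.
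The main factor $X_0$ involves, besides $\eta$,
the nonequilibrium exponent $\lambda_c$ and nothing else.
The departure from $X_0$ is negative near four dimensions,
and its size is set by the equilibrium exponent $z_c-2+\eta$.
Only the coefficient $K$ contains further information,
and to the order considered here it depends on the number of components
through $\Theta_c$ alone.

\end{document}
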